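# POLLING SYSTEMS WITH PARAMETER REGENERATION, A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorem of MacPhee, Menshikov, Petritis and Popov [*Ann. Appl. Probab.* **18** (2008) 2131–2155] on exhaustive polling systems whose service and feedback parameters are redrawn at every visit of the server. From one visit to the next, the vector of queue lengths is multiplied by a random matrix, up to a centered error of square-root size. Iterating this relation gives one identity, from which the criteria for transience, recurrence and finiteness of moments of the emptying time all follow directly. The same computation shows that the moment of critical order is infinite.

*AMS subject classifications.* Primary 60K25; secondary 60J80, 60K37, 90B22.

*Key words and phrases.* Polling system, random environment, emptying time, linear recursion, products of random matrices.

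**1. Introduction.** In a polling system, one server attends to several queues in turn. MacPhee, Menshikov, Petritis and Popov [6, 7] studied systems in which the server draws new parameters whenever it changes station. They found that the time needed to empty such a system may have only some of its moments. Theorem 1.1 of [7] identifies these moments, for any number of stations, in terms of a product of random matrices.

The proof in [7] constructs a random fluid model and compares it with the queueing process in three ways. Transience uses a large deviation coupling. Existence of moments uses two Lyapunov functions, one built from a fluid model with perturbed arrival rates, and a passage-time theorem from [1]. Nonexistence of moments combines the coupling with a decomposition of the fluid model at a moving boundary.

A second approach is due to Vatutin [12], who extended Resing's branching description of polling systems [8] to random environments. It covers more general service disciplines and gives exact tail asymptotics. It relies on Tanny's extinction theorem [11] and on a power-tail hypothesis for a series of random matrices. That hypothesis is checked, under assumptions not made in [7], by Kesten's theorem [4].

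The proof below needs none of these tools. It consists of two elementary lemmas and three short applications of the identity (2.7). Besides the inequalities of Markov, Jensen, Hölder and Minkowski, it uses only Hoeffding's bound, Wald's identity and the strong law of large numbers.

The ingredients have precedents. Splitting a visit into busy periods is the basis of [8, 12], and the comparison of columns of positive matrix products goes back to Furstenberg and Kesten [3]. For single-type branching processes in random environment, a telescoping sum like (2.7) appears in Kesten, Kozlov and Spitzer [5]. Shklyaev [9, 10] treats such processes systematically as scalar linear recursions with a lower-order error. In particular, the proof of Lemma 1 of [10] bounds a survival probability through a sum like the one in our Section 2.3. An induction that doubles the exponent, as in our Section 2.4, is used in Section 3.1 of Buraczewski and Dyszewski [2]. Our contribution is to show that a matrix version of this method proves the whole theorem of [7], with no stopping boundary or change of measure.

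1.1. *The model.* Fix $d\ge1$ and write $[n]$ for $n \bmod (d+1)$. Stations $0,\dots,d$ have unlimited waiting room and receive independent Poisson streams of customers, with positive rates $\lambda_0,\dots,\lambda_d$. The server goes around the stations in cyclic order, with zero switching times, and leaves a station when its queue is empty.

On reaching station $n$, the server draws a *regime* $(\mu,\gamma_1,\dots,\gamma_d)$ from a law $\nu_n$, independently of the past. Here $\gamma_r\ge0$ and $\sum_r\gamma_r\le1$. During this visit, service times are independent and exponential with rate $\mu$. Independently of everything else, a served customer joins station $[n+r]$ with probability $\gamma_r$, $r=1,\dots,d$, and otherwise departs. We assume throughout the ellipticity condition of [7].

CONDITION E. There are $\varepsilon_0>0$ and $M_0<\infty$ such that $\lambda_n+\varepsilon_0<\mu\le M_0$ holds $\nu_n$-a.s. for each $n$.

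1.2. *The main result.* Start from any fixed nonempty configuration, with the server at station 0. Let $\tau$ be the first time at which the system is empty.

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$. For a regime drawn from $\nu_n$, define the $d\times d$ matrix $A^{(n)}$ by

$$
A^{(n)}e_1=\sum_{r=1}^d\frac{\lambda_{[n+r]}+\gamma_r\mu}{\mu-\lambda_n}\,e_r,
\qquad A^{(n)}e_r=e_{r-1}\quad(2\le r\le d). \tag{1.1}
$$

Put $A=A^{(d)}\cdots A^{(0)}$, with independent factors. Let $A_1,A_2,\dots$ be independent copies of $A$, and let $G_m=A_m\cdots A_1$. We use the $\ell^1$-norm for vectors and the induced norm for matrices, so the norm of a nonnegative matrix is its largest column sum. Set

$$
\mathsf k(s)=\lim_{m\to\infty}(\mathbb E\|G_m\|^s)^{1/m}\quad(s\ge0),
\qquad s_0=\inf\{s>0:\mathsf k(s)>1\},
$$

with $\inf\varnothing=\infty$. The limit exists by submultiplicativity and does not depend on the choice of norm. We have $\mathsf k(0)=1$, and $\log\mathsf k$ is convex by Hölder's inequality. We write $\mathsf k'(0)$ for the right derivative at 0. As in [7], the critical case $\mathsf k'(0)=0$ is set aside.

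THEOREM 1.1. (i) *If $\mathsf k'(0)>0$, then $\mathbb P[\tau=\infty]>0$.*

(ii) *If $\mathsf k'(0)<0$, then $\mathbb P[\tau=\infty]=0$.*

(iii) *If $0<s<s_0$, then $\mathbb E\tau^s<\infty$.*

(iv) *If $s>s_0$, then $\mathbb E\tau^s=\infty$. The same holds for $s=s_0$ when $0<s_0<\infty$.*

REMARKS.

- Apart from its last sentence, this is Theorem 1.1 of [7]. The case $s=s_0$ follows from [12] under the additional hypotheses made there.
- The exclusion of $\mathsf k'(0)=0$ is not used in our proof for $s>s_0$. Section 2.6 shows that the whole theorem remains true when $\mathsf k'(0)=0$, unless $\mathsf k\equiv1$. In that case part (iii) can fail.

1.3. *Related models.* The argument uses the queueing dynamics only through Sections 2.1 and 2.2, so it adapts to the two variants in Section 1.3 of [7]. For the revolver model, a cycle consists of one visit. For gated service, the vectors have $d+1$ coordinates, and single services replace the busy periods of Lemma 2.2. We write out only the model of Section 1.1.

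**2. Proof of Theorem 1.1.** Section 2.1 deals with the matrix products, and Section 2.2 derives the recursion for the queue lengths. Part (i) is proved in Section 2.3, parts (ii) and (iii) in Section 2.4, and part (iv) in Section 2.5. Section 2.6 is a complement and is not needed for the theorem.

The letters $c,C$ denote positive constants that depend only on the parameters of the model and on $s$. They may change from line to line. We write $u\asymp v$ for $cv\le u\le Cv$.

2.1. *Preliminary facts on matrix products.* By a *product* we mean a finite, possibly empty, product of matrices (1.1) whose regimes obey the bounds in Condition E. Fix a station $i_0$, and let $B_0,B_1,\dots$ be independent, with $B_n$ distributed as $A^{([i_0+n])}$. Write

$$
\Pi_{j,n}=B_{n-1}\cdots B_j,\qquad \Pi_n=\Pi_{0,n},\qquad \kappa(s)=\mathsf k(s)^{1/(d+1)},
$$

where $\Pi_{n,n}$ is the identity.

LEMMA 2.1. (i) *There is $c_0\in(0,1]$ such that, for all products $P,Q$ and all vectors $x\ge0$,*

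$$
\|Px\|\ge c_0\|P\|\,\|x\|,\qquad \|PQ\|\ge c_0\|P\|\,\|Q\|. \tag{2.1}
$$

(ii) *For each $s>0$, we have $\mathbb E\|\Pi_{j,n}\|^s\asymp\kappa(s)^{n-j}$, uniformly in $j\le n$.*

(iii) *If $\mathsf k'(0)>0$, then $\sum_n\|\Pi_n\|^{-1/2}<\infty$ a.s.*

PROOF. (i) Put $\Lambda=\sum_i\lambda_i$, $a=\min_i\lambda_i/M_0\le1$ and $b=(\Lambda+M_0)/\varepsilon_0\ge1$. Let $\mathbf 1=e_1+\dots+e_d$. Each factor $B$ has its column sums in $[a,b]$, and

$$
Be_r=e_{r-1}\quad(r\ge2),\qquad Be_1\ge a\mathbf 1,\qquad B\mathbf 1\ge a\mathbf 1.
$$

Hence every entry of a product of $d$ factors is at least $a^d$.

Take $c_0=(a/b)^d$. If $P$ has $l<d$ factors, the first inequality follows from $\|Px\|\ge a^l\|x\|$ and $\|P\|\le b^l$. Otherwise write $P=P'P''$, where $P''$ has $d$ factors. Then $P''x\ge a^d\|x\|\mathbf 1$, so

$$
\|Px\|\ge a^d\|x\|\,\|P'\mathbf 1\|\ge a^d\|x\|\,\|P'\|\ge c_0\|P\|\,\|x\|.
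$$

For the second inequality, let $x$ be a column of $Q$ of largest norm.

(ii) By (2.1), the numbers $u_m=\mathbb E\|G_m\|^s$ satisfy $(c_0^su_m)^l\le u_{lm}\le u_m^l$. Taking $l$th roots and letting $l\to\infty$ gives

$$
\mathsf k(s)^m\le\mathbb E\|G_m\|^s\le c_0^{-s}\,\mathsf k(s)^m. \tag{2.2}
$$

Deleting at most $d$ factors from each end of $\Pi_{j,n}$ leaves a product over whole cycles, distributed as some $G_m$ with $m\ge0$. By (2.1), the deletion changes the norm by a factor bounded away from 0 and $\infty$. This proves (ii).

(iii) The first inequality in (2.2) is an equality at $s=0$, and $\log\|G_m\|$ is bounded. Differentiating at $s=0$, we get

$$
\mathbb E\log\|G_m\|\ge m\,\mathsf k'(0). \tag{2.3}
$$

So we can fix $m$ with $\mathbb E\log(c_0\|G_m\|)>0$. By (2.1), $\log(c_0\|G_{lm}\|)$ is at least the $l$th partial sum of an i.i.d. sequence with this positive mean. By the strong law, $\|G_{lm}\|$ a.s. grows exponentially in $l$. Deleting boundedly many factors from each end, as in (ii), shows that $\|\Pi_n\|$ a.s. grows exponentially too. □

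2.2. *Notation and the recursion for the queue lengths.* We count the passage through an empty station as a visit of length zero, whose regime is drawn but not used. We also switch off the arrivals at time $\tau$, so that all later visits have length zero.

Let $\sigma_0$ be the time at which the server finishes its work at the first nonempty station. Let $i_0$ be the next station, which is determined by the initial configuration. Number the subsequent visits $0,1,2,\dots$. Visit $n$ takes place at station $[i_0+n]$ and lasts from $\sigma_n$ to $\sigma_{n+1}$. We draw the sequence $\mathcal R$ of the regimes of these visits in advance, and let $B_n$ be the matrix (1.1) of visit $n$. Let $\mathcal F_n$ be generated by $\mathcal R$ and the history up to $\sigma_n$.

When visit $n$ begins, the station just left is empty. Let $\xi_n\in\mathbb Z_+^d$ list the other $d$ queue lengths in cyclic order, starting with the current station. The system can become empty only at the end of a visit. If it never does, then every cycle contains a service, and $\sigma_n\to\infty$ because the service rates are bounded. Therefore, a.s.,

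$$
\sigma_n\uparrow\tau,\qquad\text{and}\qquad \tau<\infty\iff\xi_n=0\text{ for some }n.
$$

Define the error made in visit $n$ by $\Delta_n=\xi_{n+1}-B_n\xi_n$.

LEMMA 2.2. *All moments of $\sigma_0$ and $\|\xi_0\|$ are finite. For every $s>0$ and $n\ge0$,*

$$
\mathbb E[\Delta_n\mid\mathcal F_n]=0,\qquad
\mathbb E[\|\Delta_n\|^s\mid\mathcal F_n]\le C\|\xi_n\|^{s/2}, \tag{2.4}
$$

$$
\mathbb E[(\sigma_{n+1}-\sigma_n)^s\mid\mathcal F_n]\le C\|\xi_n\|^s, \tag{2.5}
$$

$$
\mathbb E[(\tau-\sigma_n)^s\mid\mathcal F_n]\ge c\|\xi_n\|^s. \tag{2.6}
$$

PROOF. Consider a visit to station $i$, with a given regime, that starts with $y$ customers there. Cut it at the times when this queue first reaches $y-1,y-2,\dots,0$. This gives $y$ i.i.d. *busy periods*. Let $T_l$ be the length of the $l$th one, and let $\eta_l\in\mathbb Z_+^d$ count the customers who join stations $[i+1],\dots,[i+d]$ during it.

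Events, that is, external arrivals and service completions, occur at rate $q=\mu+\Lambda$. Their types are i.i.d. and independent of their times. Each event changes the current queue by $-1$, $0$ or $1$, with mean $-(\mu-\lambda_i)/q\le-\delta$, where $\delta=\varepsilon_0/(M_0+\Lambda)$. Let $J$ be the number of events in the first busy period. If $J>m$, the first $m$ changes have a nonnegative sum, so Hoeffding's bound gives $\mathbb P[J>m]\le e^{-\delta^2m/2}$. Now $\|\eta_1\|\le J$, and, given $J$, the length $T_1$ is a sum of $J$ independent exponential variables of rate $q\ge\Lambda$. Thus all moments of $\|\eta_1\|$ and $T_1$ are bounded uniformly in the regime. Applied to the visit ending at $\sigma_0$, this proves the first assertion.

Wald's identity gives $\mathbb EJ=q/(\mu-\lambda_i)$. An event adds a customer to station $[i+r]$ with probability $(\lambda_{[i+r]}+\gamma_r\mu)/q$. So, by Wald's identity again, $\mathbb E\eta_1$ is the first column of the matrix (1.1). The other columns shift the coordinates as the server moves on. Hence, given $\mathcal F_n$,

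$$
\Delta_n=\sum_{l=1}^y(\eta_l-\mathbb E\eta_l),\qquad
\sigma_{n+1}-\sigma_n=\sum_{l=1}^yT_l,
$$

where $y\le\|\xi_n\|$ is the first coordinate of $\xi_n$.

By Jensen's inequality, it suffices to prove the bounds in (2.4) and (2.5) for even integers $s$. Then (2.5) follows from Minkowski's inequality. For (2.4), expand the $s$th power of a coordinate of $\Delta_n$. A term has mean zero if some index $l$ occurs in it exactly once. There are at most $Cy^{s/2}$ other terms, and their means are uniformly bounded.

Finally, emptying the system takes at least $\|\xi_n\|$ further services. The mean number completed within time $\|\xi_n\|/(2M_0)$ is at most $\|\xi_n\|/2$. By Markov's inequality, $\tau-\sigma_n\ge\|\xi_n\|/(2M_0)$ with conditional probability at least $1/2$. This gives (2.6). □

From now on, $x$ denotes a value that $\xi_0$ takes with positive probability, and $\mathbb P_x,\mathbb E_x$ denote conditioning on $\xi_0=x$. This conditioning does not affect the law of $\mathcal R$. The norm $\|x\|$ can be arbitrarily large, since any number of customers may arrive at station $i_0$ during the very first service.

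Iterating $\xi_{n+1}=B_n\xi_n+\Delta_n$ gives the identity on which the proof rests:

$$
\xi_n=\Pi_nx+\sum_{j=0}^{n-1}\Pi_{j+1,n}\Delta_j. \tag{2.7}
$$

The errors are centered and the norm is linear on nonnegative vectors, so

$$
\mathbb E_x[\|\xi_n\|\mid\mathcal R]=\|\Pi_nx\|. \tag{2.8}
$$

By Jensen's inequality and Lemma 2.1(ii), it follows that

$$
\mathbb E_x\|\xi_n\|^s\le C\|x\|^s\kappa(s)^n\qquad(0<s\le1). \tag{2.9}
$$

The matrix $\Pi_{j+1,n}$ involves only regimes used after visit $j$, so it is independent of $\Delta_j$. Lemma 2.1(ii) and (2.4) therefore give

$$
\mathbb E_x\|\Pi_{j+1,n}\Delta_j\|^s\le C\kappa(s)^{n-j}\,\mathbb E_x\|\xi_j\|^{s/2}\qquad(s>0). \tag{2.10}
$$

2.3. *Transience.* Let $\mathsf k'(0)>0$. If $\xi_n=0$, the errors in (2.7) cancel the main term. By (2.1), we have $\|\Pi_{j+1,n}\|\le C\|\Pi_n\|/\|\Pi_j\|$, so in that case

$$
c_0\|\Pi_n\|\,\|x\|\le\|\Pi_nx\|\le C\|\Pi_n\|\sum_{j=0}^{n-1}\frac{\|\Delta_j\|}{\|\Pi_j\|}.
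$$

Thus $\tau<\infty$ forces $\sum_{j\ge0}\|\Delta_j\|/\|\Pi_j\|\ge c\|x\|$. On the other hand, (2.4), (2.8) and Jensen's inequality give

$$
\mathbb E_x[\|\Delta_j\|\mid\mathcal R]\le C\|\Pi_j\|^{1/2}\|x\|^{1/2}.
$$

Applying Markov's inequality given $\mathcal R$, we obtain

$$
\mathbb P_x[\tau<\infty]\le\mathbb E\min\Big\{1,\;C\|x\|^{-1/2}\sum_{j\ge0}\|\Pi_j\|^{-1/2}\Big\}.
$$

By Lemma 2.1(iii) and bounded convergence, the right-hand side tends to 0 as $\|x\|\to\infty$. So $\mathbb P_x[\tau=\infty]>0$ for some $x$, which proves part (i). □

2.4. *Recurrence and existence of moments.* If $\mathsf k'(0)>0$, then $s_0=0$ and part (iii) is vacuous. So let $\mathsf k'(0)<0$. Then $s_0>0$, and $\kappa<1$ on $(0,s_0)$ by convexity. We claim that for each $s\in(0,s_0)$ there is $\theta<1$ such that

$$
\mathbb E_x\|\xi_n\|^s\le C\|x\|^s\theta^n\qquad\text{for all }x\text{ and }n. \tag{2.11}
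$$

For $s\le1$, this is (2.9). Let $s>1$, and suppose that the claim holds for $s/2$ with some $\theta<1$. We may assume $\theta\ge\kappa(s)$. Since $\|x\|^{s/2}\le\|x\|^s$ for integer vectors, Lemma 2.1(ii) and (2.10) show that each of the $n+1$ terms in (2.7) has $s$th moment at most $C\|x\|^s\theta^n$. By Minkowski's inequality,

$$
\mathbb E_x\|\xi_n\|^s\le C(n+1)^s\|x\|^s\theta^n.
$$

This is (2.11) with a slightly larger $\theta$. Finitely many doublings of the exponent prove the claim.

Average (2.11) over $x=\xi_0$ and use (2.5) to see that $\mathbb E(\sigma_{n+1}-\sigma_n)^s$ decays exponentially in $n$. Since

$$
\tau=\sigma_0+\sum_{n\ge0}(\sigma_{n+1}-\sigma_n),
$$

we get $\mathbb E\tau^s<\infty$, by Minkowski's inequality if $s\ge1$ and by subadditivity of $t\mapsto t^s$ if $s<1$. This proves part (iii). As $s_0>0$, it also proves part (ii). □

2.5. *Nonexistence of moments.* In both cases of part (iv),

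$$
\kappa(s)\ge1\qquad\text{and}\qquad\kappa(s/2)<\kappa(s). \tag{2.12}
$$

Indeed, if $s>s_0$, log-convexity gives $\kappa(s)>1$ and $\kappa(s/2)\le\kappa(s)^{1/2}$. If $s=s_0\in(0,\infty)$, then $\kappa(s/2)<1=\kappa(s)$.

Suppose that $\mathbb E\tau^s<\infty$. Then $\mathbb E(\tau-\sigma_n)^s\to0$ by dominated convergence. By (2.6), $\mathbb E\|\xi_n\|^s\to0$, and hence

$$
\mathbb E_x\|\xi_n\|^s\to0\qquad\text{for every }x. \tag{2.13}
$$

If $s\ge1$, then (2.8), Jensen's inequality and Lemma 2.1 give

$$
\mathbb E_x\|\xi_n\|^s\ge\mathbb E\|\Pi_nx\|^s\ge c\|x\|^s\kappa(s)^n,
$$

which contradicts (2.13) for $x\ne0$.

If $s<1$, apply subadditivity of $t\mapsto t^s$ to (2.7). Then use (2.10), and (2.9) with exponent $s/2$:

$$
\begin{aligned}
\mathbb E_x\|\xi_n\|^s
&\ge\mathbb E\|\Pi_nx\|^s-\sum_{j=0}^{n-1}\mathbb E_x\|\Pi_{j+1,n}\Delta_j\|^s\\
&\ge\kappa(s)^n\bigg[c\|x\|^s-C\|x\|^{s/2}\sum_{j\ge0}\Big(\frac{\kappa(s/2)}{\kappa(s)}\Big)^j\bigg].
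\end{aligned}
$$

The series converges by (2.12), so the bracket is positive when $\|x\|$ is large. Since $\kappa(s)\ge1$, this again contradicts (2.13). Part (iv) follows, and Theorem 1.1 is proved. □

2.6. *A complement on the critical case.* Part (iii) cannot be extended to all models with $\mathsf k'(0)=0$, even if $A$ is required to be nondeterministic. Take $d=2$, all $\lambda_i=1$ and $\mu=6$, and let $(\gamma_1,\gamma_2)$ be $(1/2,0)$ or $(0,1/2)$ with equal probabilities. Then $\det A$ is nondeterministic, but all column sums equal 1, so $\mathsf k\equiv1$ and $s_0=\infty$. Until time $\tau$, the total number of customers increases and decreases by one at the same rate 3. Hence $\mathbb E\tau=\infty$.

The next result shows that $\mathsf k\equiv1$ is the only obstruction.

PROPOSITION 2.1. *If $\mathsf k'(0)=0$ and $\mathsf k\not\equiv1$, then $s_0=0$. Consequently, Theorem 1.1 holds whenever $\mathsf k$ is nonconstant.*

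PROOF. By convexity, $\mathsf k\ge1$. Suppose that $s_0>0$, so that $\mathsf k(t)=1$ for some $t>0$. Put $X_m=\log\|G_m\|$. By (2.3) and (2.2), $\mathbb EX_m\ge0$ and $\mathbb Ee^{tX_m}\le c_0^{-t}$. Hence $L=\sup_m\mathbb E|X_m|$ is finite.

Fix $K>2L+|\log c_0|$. Since $\mathsf k(s)>1$ for some $s$, there is $m$ with $\mathbb P[X_m>2K+|\log c_0|]>0$. Almost surely, one of the successive blocks of $m$ matrices has a product whose norm is this large. By (2.1), $X$ increases by more than $2K$ across that block. So the stopping time $N=\min\{n:|X_n|>K\}$ is a.s. finite. On $\{N\le n\}$, (2.1) and submultiplicativity give

$$
K<|X_N|\le|X_n|+\big|\log\|A_n\cdots A_{N+1}\|\big|+|\log c_0|.
$$

Taking expectations, we get $K\,\mathbb P[N\le n]\le2L+|\log c_0|$, which is false for large $n$. Thus $s_0=0$. In this case parts (i)–(iii) are vacuous, and Section 2.5 proves part (iv). □
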